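\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Tr}{Tr}
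\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\perf}{\mathbf{perf}}
\DeclareMathOperator{\stmod}{\mathbf{stmod}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}

\begin{document}

\title[The graded center of a block]{The Graded Center of a Block with Abelian Defect Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graded center of the derived category of a block in positive degrees, and that of the stable module category in non-negative degrees modulo almost vanishing elements. For every block, each is dual to a quotient of a Nil group of algebraic $K$-theory. When the defect groups are abelian, we show that every element is a limit of elements obtained from the cyclotomic trace.

For an abelian $p$-group the graded center is a product of finite dimensional weight spaces, whose weights may have powers of $p$ as denominators. The fractional weights lie in an ideal of square zero, and in the stable category they occur exactly when the group algebra is wild. We find the dimensions of all the stable weight spaces for the minimal abelian groups of wild type.
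\end{abstract}

\maketitle

\section{Introduction}

An element of degree $n$ in the graded center $Z^*(\calC)$ of a triangulated category is a natural transformation $\alpha:\Id\to\Sigma^n$ with $\alpha\Sigma=(-1)^n\Sigma\alpha$. Linckelmann \cite{Lin} showed that for the derived category of a block this ring is finite over block cohomology once a nilpotent ideal is factored out. In the stable module category, he and Stancu \cite{LS} used almost split sequences to produce many nilpotent elements, called almost vanishing. Carlson and Webb \cite{CW} set the goal of characterizing all the nilpotent elements, and they dealt with those of small support. The stable graded center has been computed for Brauer tree algebras \cite{KL}, for $k[x]/(x^q)$ \cite{KY} and for the Klein four group \cite{LS}, each time from a list of the indecomposable modules. We know of no computation for a wild block. There is a spectral sequence which compares the graded center with Hochschild cohomology \cite{NeS}, but it involves all objects of the category.

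The purpose of this paper is to describe the graded center without any list of modules. For a block $B$ we write $\calZ^n(B)$ for either of the spaces
\[
Z^n(D^b(B))\quad (n\ge1),\qquad\quad
Z^n(\stmod B)/(\text{almost vanishing elements})\quad (n\ge0).
\]
We first prove that $\calZ^n(B)$ is dual to a Nil group of $B$ modulo Verschiebung (Theorem~\ref{thm:nil}). Our main result is that, when $B$ has abelian defect groups, this quotient is detected by the cyclotomic trace. Thus $\calZ^n(B)$ has a canonical ascending chain of finite dimensional subspaces, defined by topological Hochschild homology, such that on any finite set of objects every element agrees with a member of the chain (Theorem~\ref{thm:block}).

For an abelian $p$-group $D=C_{q_1}\times\dots\times C_{q_r}$ the answer is more precise. We show in Theorem~\ref{thm:abelian} that
\[
\calZ^n(kD)=\prod_w\calZ^n_w ,
\]
where $w$ runs through the points of $\NN[1/p]^r$ between two explicit parallel hyperplanes. Each $\calZ^n_w$ is finite dimensional, and is dual to a quotient of a homotopy group of an explicit spectrum. Away from the lower hyperplane only integral $w$ occur, and $\calZ^n_w$ is dual to the weight $w$ part of $\THH_n(kD)$. The remaining weights form an ideal of square zero. In the stable category, fractional weights occur if and only if $kD$ is wild, and then infinitely many occur in each degree. In the last section we give the dimension of every stable weight space for $C_p\times C_p$, $C_2^3$ and $C_4\times C_2$.

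The proof splits the Nil group into pieces indexed by rays in a lattice, following Davis's use of the Farrell--Jones theorem \cite{Dav}. Each ray has a slope. For positive slope we adapt an argument of Levy and Sosnilo \cite{LeS} to show that the cyclotomic trace is an equivalence. For the other rays the piece vanishes, as we see by passing to a hypersurface.

Two cases remain open. For non-abelian defect groups we obtain only a reduction to $p$-groups. We also do not treat negative degrees of the stable category, where the dihedral examples of \cite{CW} lie.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $B$ is a block of a group algebra $kG$. Triangulated categories carry their usual enhancements as stable $\infty$-categories, with mapping spectra $\map(X,Y)$. A spectrum is $j$-connective if $\pi_i=0$ for $i<j$. We use non-connective $K$-theory, and refer to \cite{NS} for $\THH$ and $\TC$.

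\section{Traces on a triangulated category}

In this section we convert elements of the graded center into linear forms on a $K$-group. By \cite[\S2]{KY}, restriction identifies $Z^*(D^b(B))$ with $Z^*(\perf B)$. To treat our two cases together we put
\[
(\calC,\eps)=(\perf B,0)\ \text{ or }\ (\stmod B,1),\qquad
m=n+\eps\ge1,\qquad F=\Sigma^{-m}.
\]
An element $\alpha$ of the graded center is \emph{almost vanishing} if $\alpha_Xg=0$ for every morphism $g:Y\to X$ in the radical $\Rad$ of $\calC$.

Being exact, $F$ comes with an isomorphism $\Sigma F\cong F\Sigma$, which we suppress. A \emph{trace} for $F$ is a family of linear forms $\tau:\Hom(X,FX)\to k$ such that
\begin{equation}\label{eq:trace}
\tau(F(g)h)=\tau(hg),\qquad \tau(\Sigma f)=-\tau(f)
\end{equation}
for all $g:X\to Y$, $h:Y\to FX$ and $f:X\to FX$. We call the first condition \emph{cyclicity}. Traces are the linear forms on the quotient $\Tr$ of $\bigoplus_X\Hom(X,FX)$ by the relations \eqref{eq:trace}.

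The Serre functor of $\calC$ is $\Sigma^{-\eps}$, and Serre duality is given by composition followed by a trace $\tau^S$ for this functor. Let $s$ be a symmetrizing form on $B$, applied to Hattori--Stallings traces of endomorphisms of projective modules. On $\perf B$ we have $\tau^S(f)=\sum(-1)^is(f_i)$. On $\stmod B$, the value $\tau^S(f)$ is $s$ of the composite $P\to X\xrightarrow{f}\Omega X\to P$, where $P$ is the projective cover of $X$.

\begin{proposition}\label{prop:serre}
The formula $\tau_\alpha(f)=\tau^S(\alpha_{FX}f)$ defines an isomorphism $Z^n(\calC)\cong\Tr^*$. The element $\alpha$ is almost vanishing if and only if $\tau_\alpha$ is zero on all radical morphisms.
\end{proposition}

\begin{proof}
By Serre duality, the formula identifies families of morphisms $\alpha_{FX}$ with families of linear forms. We have
\[
\tau_\alpha(F(g)h)-\tau_\alpha(hg)
=\tau^S\bigl((\alpha_{FY}F(g)-\Sigma^nF(g)\alpha_{FX})h\bigr),
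\]
so cyclicity is equivalent to naturality. In the same way the second condition says that $\alpha$ is a morphism of exact functors, which is the sign rule. Finally, $\alpha_{FX}g=0$ if and only if $\tau_\alpha(gh)=0$ for all $h$.
\end{proof}

Let $\Tr^{\rm rad}$ be the quotient of $\bigoplus_X\Rad(X,FX)$ by those relations \eqref{eq:trace} in which $f$, or at least one of $g$ and $h$, is radical.

\begin{lemma}\label{lem:rad}
The map $\Tr^{\rm rad}\to\Tr$ is injective. Hence $\calZ^n(B)\cong(\Tr^{\rm rad})^*$.
\end{lemma}

\begin{proof}
In both spaces a matrix is equivalent to the sum of its diagonal entries, so we may work with a skeleton of the indecomposable objects. If $X\not\cong FX$ then $\Hom(X,FX)=\Rad(X,FX)$. This is always so when $\eps=0$.

Suppose that $X\cong FX$, and let $d$ be the period of $X$. Choose an isomorphism $\psi:X\to\Sigma^{-d}X$ and let $\phi_X:X\to FX$ be its $(m/d)$-th power. For $0<i<d$ put $\phi_{\Sigma^iX}=\Sigma^i\phi_X$. Then $\Sigma^d\phi_X$ is conjugate to $\pm\phi_X$ by a shift of $\psi$. Project $\Hom(X,FX)=k\phi_X\oplus\Rad(X,FX)$ onto the second summand.

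These projections carry cyclicity relations to relations of $\Tr^{\rm rad}$. This is clear unless $g$ and $h$ are both invertible. In that case $X=Y$, and subtracting a scalar from $g$ makes it radical without changing $F(g)h-hg$. By the choice of the $\phi_X$, the projections also respect the second relation. They therefore define a retraction $\Tr\to\Tr^{\rm rad}$.
\end{proof}

Products of morphisms $X\to FX$ are taken in the ring $\bigoplus_{j\ge0}\Hom(X,F^jX)$. The next argument is essentially due to Carlson \cite{Car}.

\begin{lemma}\label{lem:nilp}
Let $U\subseteq\Hom(X,FX)$, and suppose that all products of $d$ elements of $U$ are radical, for some $d$. Then all sufficiently long products of elements of $U$ are zero.
\end{lemma}

\begin{proof}
If $\eps=0$ then $\Hom(X,F^jX)=0$ for large $j$. Let $\eps=1$ and $E^j=\Hom(X,\Sigma^jX)$. Replacing $d$ by a multiple, we may assume that $dm$ is even and that $E^{\ge0}$ is a finitely generated module over the ring generated by $H^{dm}(G,k)$. Choose $a$ with $(\Rad E^0)^a=0$.

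Let $f$ be a product of $N\ge ad$ elements of $U$, and let $\zeta_1,\dots,\zeta_a\in H^{dm}(G,k)$. The $\zeta_i$ are central, and $\zeta_i$ times a product of $d$ elements of $U$ lies in $\Rad E^0$. Thus $f\zeta_1\cdots\zeta_a=0$. For large $N$ it follows that $fE^{Nm-1}=0$, and then $f=0$ by Tate duality.
\end{proof}

Let $\Nil(\calC,F)$ be the stable $\infty$-category of pairs $(X,f)$ with $f:X\to FX$ nilpotent. The definition of a trace makes no mention of triangles. Nevertheless we have the following.

\begin{proposition}\label{prop:add}
If $\tau$ is a trace and $(X,f)\to(Y,g)\to(Z,h)$ is a cofiber sequence in $\Nil(\calC,F)$, then $\tau(g)=\tau(f)+\tau(h)$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the homotopy category of the $\infty$-category of arrows $u:X\to Y$ in $\calC$. A morphism $\phi:u\to Fu$ in $\mathcal A$ has components $\phi_X$, $\phi_Y$, and induces $\phi_Z$ on the cofiber of $u$. The function
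\[
\chi(\phi)=\tau(\phi_X)-\tau(\phi_Y)+\tau(\phi_Z)
\]
is linear and cyclic. It is identically zero on an identity arrow, and also on an arrow $X\to0$, since $\tau(\Sigma f)=-\tau(f)$. By cyclicity, it vanishes on every $\phi$ which factors through an arrow of one of these kinds.

Let $C(u)$ be the cokernel of $\Hom(-,u)$. Then $C$ is a full and essentially surjective functor from $\mathcal A$ to the abelian category of finitely presented functors on $\calC$. Suppose that $C(\phi)=0$, so that $\phi_Y=F(u)v$ for some $v:Y\to FX$. Subtract from $\phi$ the composite $u\to1_Y\xrightarrow{v}1_{FX}\to Fu$. The difference has zero component at $Y$, so it factors through the cofiber $X\to0$ of $(0\to Y)\to u$. Hence $\chi(\phi)=0$. It follows that $\chi$ descends to a cyclic linear function on morphisms $\psi:M\to FM$ of finitely presented functors.

It remains to see that this function vanishes when $\psi^N=0$. Factor $\psi$ through its image as $F(i)\pi$, with $\pi:M\to FM'$ epic and $i:M'\to M$ monic. Then $\chi(\psi)=\chi(\pi i)$ and $(\pi i)^{N-1}=0$, so we are done by induction on $N$.
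\end{proof}

We recall some $K$-theory, valid for an autoequivalence $F$ of any small idempotent complete stable $\infty$-category $\calC$. Let $\calC[F]$ and $\calC[F^{\pm1}]$ be the idempotent complete stable categories generated by the objects of $\calC$, with mapping spectra $\bigoplus_j\map(X,F^jY)$ summed over $j\ge0$ and over $j\in\ZZ$ respectively. Thus $\Ind\calC[F]$ is the category of modules over the monad $\bigoplus_{j\ge0}F^j$ on $\Ind\calC$, and $(-)[F]$ preserves $F$-equivariant localization sequences. For a localizing invariant $E$, write $E(\calC[F])=E(\calC)\oplus NE(\calC,F)$.
\begin{enumerate}
\item[(K1)] The natural map $E(\calC)_{h\ZZ}\oplus NE(\calC,F)\oplus NE(\calC,F^{-1})\to E(\calC[F^{\pm1}])$ is an equivalence.
\item[(K2)] The kernel of the localization $\calC[F^{-1}]\to\calC[F^{\pm1}]$ is $\Nil(\calC,F)$. The boundary map identifies $NK_1(\calC,F)$ with $K_0\Nil(\calC,F)$ modulo the classes $[X,0]$. Up to a global sign, it sends the class of the automorphism $1-f$ to $[X,f]$.
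\item[(K3)] If $\calC$ has a bounded $t$-structure with noetherian heart and $F$ is left $t$-exact, then $NK(\calC,F)=0$.
\end{enumerate}
The first two statements are the twisted fundamental theorem, in the form given by the usual argument with the twisted projective line; see \cite{Gra} for rings and \cite[Theorems A and B]{KK} for stable $\infty$-categories. The third is \cite[Corollary C]{KK}.

For $\ell\ge2$, the functor $\calC[F^\ell]\to\calC[F]$ induces the \emph{Verschiebung} $V_\ell$. The notation $/V$ means the quotient by the images of all the $V_\ell$. Returning to our two categories, let $B[t]$ be the polynomial ring on a generator of homological degree $-m$, with zero differential, so that $(\perf B)[F]=\perf B[t]$. Writing $K_i(B[t])=K_i(B)\oplus\widetilde K_i(B[t])$, we set
\[
\calN^n(B)=\widetilde K_{1-\eps}(B[t])/V.
\]

\begin{theorem}\label{thm:nil}
For every block $B$ there is an isomorphism $\Tr^{\rm rad}\cong\calN^n(B)$, under which multiplication by $\xi\in k^\times$ corresponds to the automorphism $t\mapsto\xi t$. Consequently $\calZ^n(B)\cong\Hom_k(\calN^n(B),k)$.
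\end{theorem}

\begin{proof}
By (K3), $NK(D^b(B),F^\ell)=0$ for all $\ell\ge1$. The localization sequence $\perf B\to D^b(B)\to\stmod B$ then shows that $\calN^n(B)\cong NK_1(\calC,F)/V$ for both values of $\eps$. Call this group $\calN$.

By (K2) and Proposition~\ref{prop:add}, the rule $[X,f]\mapsto f$ defines a map $NK_1(\calC,F)\to\Tr$. On Nil categories, $V_\ell$ sends $(X,f)$ to $\bigoplus_{0\le j<\ell}F^{-j}X$ with a companion matrix, whose diagonal is zero. So we have a map $\calN\to\Tr$.

We claim that $[X,f+g]=[X,f]+[X,g]$ in $\calN$ whenever $f$ and $g$ generate a nilpotent non-unital ring $I=\bigoplus_{\ell\ge1}I_\ell$. The unit $(1-f)(1-g)(1-f-g)^{-1}$ lies in $1+I_{\ge2}$. It is therefore a finite product of units $1-h$ with $h\in I_\ell$ and $\ell\ge2$. The class of such a unit is in the image of $V_\ell$, which proves the claim. By Lemma~\ref{lem:nilp}, $f\mapsto[X,f]$ is thus defined and additive on $\Rad(X,FX)$.

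Clearly $[\Sigma X,\Sigma f]=-[X,f]$. If $hg$ is nilpotent, then $g$ is a morphism $(X,hg)\to(Y,F(g)h)$. Its cofiber has the form $(Z,0)$, because the map of arrows $g\to Fg$ factors through $1_Y$. We obtain a map $\Tr^{\rm rad}\to\calN$, which is injective by Lemma~\ref{lem:rad}.

Finally let $f:X\to FX$ be nilpotent. In the semisimple category $\calC/\Rad$ the kernels of the powers of $f$ form a split filtration of $X$. Lifting a splitting, we write $f=f_0+f_1$ with $f_0$ strictly triangular and $f_1$ radical. Lemma~\ref{lem:nilp} applies to $\{f_0,f_1\}$, and $[X,f_0]=0$. Hence $[X,f]=[X,f_1]$, and the map is surjective. The statement about scalars is clear from (K2).
\end{proof}

\section{Nil groups of a truncated polynomial algebra}

In this section and the next, $D=C_{q_1}\times\dots\times C_{q_r}$ is an abelian $p$-group with all $q_i>1$, and
\[
A=kD=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r}).
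\]
We grade $A$ by $\Lambda=\ZZ^r$ in the usual way, and call this grading the \emph{weight}. Put
\[
\lambda(w)=\sum_i 2w_i/q_i,\qquad \theta=(q_1-1,\dots,q_r-1),\qquad c=\lambda(\theta).
\]
The algebra $R=A[t^{\pm1}]$ is graded by $\Gamma=\Lambda\times\ZZ$, with $t$ of weight $(0,1)$. The category $\calG$ of perfect $\Gamma$-graded $R$-modules is that of perfect $\Lambda$-graded $A$-modules. An element $\gamma=(W,b)$ of $\Gamma$ acts on it by $X\mapsto\Sigma^{-bm}X(W)$, where $X(W)_v=X_{v+W}$. We call $\lambda(W)-bm$ the \emph{slope} of $\gamma$.

We start with a general lemma, whose proof uses the resolution technique of \cite{LeS}. Let $K^{\rm inv}$ be the fiber of the cyclotomic trace $K\to\TC$. By \cite{DGM} and \cite{ES}, it inverts every weight exact functor between boundedly weighted categories which, on the homotopy categories of the hearts, is full and essentially surjective with nilpotent kernel.

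Let $\calC$ be a small idempotent complete stable $\infty$-category with a set $S$ of generators. We call $X\in\Ind\calC$ \emph{connective} if $\map(s,X)$ is connective for all $s\in S$. We call an exact functor $\Phi$ from $\calC$ to spectra connective if every $\Phi(s)$ is connective, and we write $\widehat\Phi$ for its colimit preserving extension to $\Ind\calC$.

\begin{lemma}\label{lem:dgm}
Let $F$ be an autoequivalence of $\calC$. Suppose there are integers $d\ge0$, $N\ge1$ and $a$ such that
\begin{enumerate}
\item $\Sigma^ds$ is connective for all $s\in S$,
\item $\widehat\Phi(X)$ is connective whenever $\Phi$ and $X$ are connective, and
\item $F$, $\Sigma^{-1}F^N$ and $\Sigma^aF^{-1}$ preserve connective objects.
\end{enumerate}
Then $NK^{\rm inv}(\calC,F)=0$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $\map(s,F^js')$ is connective for $j\ge0$, and its $\pi_0$ is zero for $j\ge N$. So $S$ generates bounded weight structures on $\calC$ and $\calC[F]$, and the theorem just quoted applies to the augmentation $\calC[F]\to\calC$.

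Let $d>0$. The set $S$ generates a weight structure on $\Ind\calC$ whose objects of weight $\ge0$ are the connective ones. It restricts to the $\kappa$-compact objects for a large regular cardinal $\kappa$; see \cite[\S1]{LeS}. Let $\calH$ consist of the $\kappa$-compact objects of the heart, and let $\calW$ be the thick subcategory they generate. It contains every $\kappa$-compact object of bounded weight, so $\calC\subseteq\calW$ by (1). By (3) and adjunction, $F^{\pm1}$ change weights by a bounded amount, so $F$ acts on $\calW$.

The connective objects of $\Ind\calW$, relative to $\calH$, are generated by $\calH$ under colimits. Hence $(\calW,\calH)$ satisfies the hypotheses with $d=0$. Let $\calC'$ be the idempotent completion of $\calW/\calC$, with the images of $\calH$ as generators. The fully faithful right adjoint $\Ind\calC'\to\Ind\calW$ commutes with $F$, and preserves and detects connective objects. So $\calC'$ inherits (2) and (3).

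For $h,h'\in\calH$, let $\Phi$ be the restriction of $\map(h,-)$ to $\calC$. The formula for morphisms in a Verdier quotient gives a cofiber sequence
\[
\widehat\Phi(h')\to\map_\calW(h,h')\to\map_{\calC'}(h,h').
\]
By (1) the functor $\Sigma^d\Phi$ is connective, so by (2) the first term is $(-d)$-connective. The third term is then $(1-d)$-connective, which is (1) for $\calC'$ with $d-1$. Thus $NK^{\rm inv}$ vanishes for $\calW$ and for $\calC'$, and hence for $\calC$.
\end{proof}

\begin{proposition}\label{prop:pos}
If $\gamma$ has positive slope, then $NK(\calG,\gamma)\to N\!\TC(\calG,\gamma)$ is an equivalence.
\end{proposition}

\begin{proof}
Take the generators $\Sigma^{\lceil\lambda(v)\rceil}A(-v)$ for $v\in\Lambda$. A graded complex $X$ is connective if and only if $H_j(X)_v=0$ whenever $j<\lambda(v)$. Condition (1) of Lemma~\ref{lem:dgm} holds with $d=\lceil c\rceil$. Condition (3) holds because $\gamma$ increases $j-\lambda(v)$ by its slope.

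A connective $\Phi$ is a graded complex of $A$-modules such that $\Phi_{-v}$ is $(-\lceil\lambda(v)\rceil)$-connective for all $v$, and $\widehat\Phi(X)=(X\otimes^L_A\Phi)_0$. Resolve the bimodule $A$ by the tensor product of the usual periodic resolutions. A generator of multidegree $(j_1,\dots,j_r)$ has weight $e$ with $e_i\le j_iq_i/2$, so $\lambda(e)\le j=\sum j_i$. Hence $\widehat\Phi(X)$ has an exhaustive ascending filtration whose quotients are sums of terms $\Sigma^jX_v\otimes_k\Phi_{-v-e}$ with $\lambda(e)\le j$. These are connective, since $j+\lceil\lambda(v)\rceil\ge\lceil\lambda(v+e)\rceil$. This is condition (2).
\end{proof}

For the other slopes we use a graded form of the passage from a complete intersection to its generic hypersurface; compare \cite{BW}.

\begin{proposition}\label{prop:neg}
If $\gamma=(W,b)$ has slope at most $0$, then $NK(\calG,\gamma)=0$.
\end{proposition}

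\begin{proof}
Let $e_1,\dots,e_r$ be the standard basis of $\Lambda$. Grade the ordinary commutative ring
\[
U=k[x_1,\dots,x_r,y_1,\dots,y_r,z]\big/\bigl(z^2+\textstyle\sum_i y_ix_i^{q_i}\bigr)
\]
by $\Lambda\times\ZZ$, giving $x_i$, $y_i$, $z$ the degrees $(e_i,0)$, $(-q_ie_i,2)$, $(0,1)$. Let $\calD$ be the category of bounded complexes of finitely generated graded $U$-modules whose homology is killed by a power of $(y)$, and let $\calP\subset\calD$ consist of the perfect ones. The $y_i$ form a regular sequence, so $\calP$ is generated by the twists of $P=U/(y)$. The category $\calD$ is generated by the twists of $M=U/(y,z)=k[x]$, since $k[x]$ is regular. Let $\gamma'$ be the twist by $(W,-bm)$.

We claim that $(\calG,\gamma)$ is equivalent to the idempotent completion of $(\calD/\calP,\gamma')$. A map from a perfect complex to an object of $\calD$ factors through $\calP$, as one sees by tensoring with a Koszul complex on powers of the $y_i$. So $\calD/\calP$ is a full subcategory of the graded singularity category of $U$; compare \cite{Orl}. By the Tate resolution, the stable extensions of $M$ by its twists are the homology of
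\[
k[x]\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_r,\eta)\otimes k[\zeta^{\pm1}],
\qquad d\eta_i=x_i^{q_i}\zeta,\quad d\eta=0,
\]
where $\eta$ represents a map $M\to\Sigma M(0,-1)$ and $\zeta$ a map $M\to\Sigma^2M(0,-2)$. This homology is $A\otimes\bigwedge(\eta)\otimes k[\zeta^{\pm1}]$. In particular $\map(M,M(v,0))$ is $A_v$, concentrated in degree $0$. The exact sequence $0\to M(0,-1)\to P\to M\to0$ shows that $M(0,1)\cong\Sigma M$ in $\calD/\calP$. So the $M(v,0)$ generate, and $A(v)\mapsto M(v,0)$ gives an equivalence of categories. The functor $\Sigma^{bm}\gamma'$ takes $M(v,0)$ to $M(v+W,0)$ and is $k[x]$-linear. As the mapping spectra between these generators are discrete, it corresponds to the twist by $W$. This proves the claim.

We have $NK(\calD,\gamma')=0$ by (K3), so it remains to consider $\calP$. Put $\mu(v,j)=\lambda(v)+j$. Then $\mu$ is positive on the degrees of the $x_i$ and of $z$, and zero on the degrees of the $y_i$. Its value on $(W,-bm)$ is the slope of $\gamma$. Let $\calP_a$ be the thick subcategory generated by the $P(g)$ with $\mu(g)=a$. The Koszul resolution shows that $\map(P(g),P(g'))=0$ if $\mu(g')<\mu(g)$. It also shows that $\calP_a$ is equivalent, by extension of scalars, to the category of bounded complexes of graded $k[y]$-modules with homology of finite length.

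Because the slope is not positive, $\calP$ and $\calP[\gamma']$ have compatible semiorthogonal decompositions indexed by $a$. If the slope is negative, the components of both are the $\calP_a$. If it is zero, the components of $\calP[\gamma']$ are the $\calP_a[\gamma']$, and $NK(\calP_a,\gamma')=0$ by (K3). In either case $NK(\calP,\gamma')=0$.
\end{proof}

As for any graded ring, the $\THH$ of $R$ and of $A[t]$ is graded, and the cyclotomic Frobenius at $\ell$ multiplies weights by $\ell$; see \cite[Appendix A]{AMMN}. The part lying on a ray of $\Gamma$ is therefore a cyclotomic direct summand. For $w\in\QQ^r$ we define
\[
T(w)=\TC\Bigl(\ \bigoplus_{b\ge1,\ bw\in\Lambda}\THH(A[t])_{(bw,b)}\Bigr),
\qquad \delta(w)=\lambda(w)-m .
\]

\begin{theorem}\label{thm:rays}
The cyclotomic trace induces isomorphisms
\[
\widetilde K_i(A[t])\cong\bigoplus_{\delta(w)>0}\pi_iT(w)\qquad(i\in\ZZ).
\]
\end{theorem}

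\begin{proof}
The category of homotopy orbits $\calG_{h\Gamma}$ is $\perf R$. Let $E$ be $K$ or $\THH$. The Farrell--Jones theorem for $\Gamma$, with coefficients in a stable $\infty$-category \cite{BKW}, says that $E(R)$ is the colimit of the $E(\calG_{hC})$ over the orbits $\Gamma/C$ with $C$ cyclic. The classifying space for this family is obtained from $E\Gamma$ by pushing out along $E\Gamma\to E(\Gamma/C)$ for each maximal cyclic subgroup $C$ \cite[Corollary 2.10]{LW}. For each primitive $\gamma\in\Gamma$, choose a complement $L_\gamma=L_{-\gamma}$ to $\ZZ\gamma$. Applying (K1) to each $C$, we obtain an equivalence
\begin{equation}\label{eq:fj}
E(\calG)_{h\Gamma}\oplus\bigoplus_{\gamma\text{ primitive}}NE(\calG,\gamma)_{hL_\gamma}\xrightarrow{\ \simeq\ }E(R).
\end{equation}

The functor $\calG[\gamma]\to\perf R$ respects the weights of morphisms between free modules, and a cycle of such morphisms in $\calG[\gamma]$ has total weight in $\NN\gamma$. So for $E=\THH$, the first summand of \eqref{eq:fj} maps to weight $0$, and the summand of $\gamma$ maps to $Y_\gamma=\bigoplus_{j\ge1}\THH(R)_{j\gamma}$. These sets of weights are disjoint, so each of these maps is an equivalence. The functor $\TC$ commutes with the finite colimit $(-)_{hL_\gamma}$. Now take $E=K$. Propositions~\ref{prop:pos} and~\ref{prop:neg} show that the trace maps $K_i(R)$ onto the direct sum of the $\pi_i\TC(Y_\gamma)$ with $\gamma$ of positive slope, and that the kernel is $\pi_i(K(\calG)_{h\Gamma})$.

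On the other hand, (K1) gives
\[
K(R)\simeq K(A)_{h\ZZ}\oplus\widetilde K(A[t])\oplus\widetilde K(A[t^{-1}]).
\]
The three summands have traces in the weights $(W,b)$ with $b=0$, $b>0$ and $b<0$ respectively, and $K(\calG)_{h\Gamma}$ maps into the first. Hence $\widetilde K_i(A[t])$ maps isomorphically to the part of the direct sum with $b>0$. In these weights $\THH(A[t])$ agrees with $\THH(R)$, again by (K1).
\end{proof}

\section{Elements of the graded center of a given weight}

Theorem~\ref{thm:rays} applies equally to the subrings $A[t^\ell]$, and the inclusions preserve weights. Hence
\begin{equation}\label{eq:sum}
\calN^n(A)=\bigoplus_{\delta(w)>0}\calN^n_w,\qquad \calN^n_w=\pi_{1-\eps}T(w)/V.
\end{equation}
We now examine these summands. The torus $(k^\times)^r\times k^\times$ acts on everything by rescaling the $x_i$ and $t$, so each $\calN^n_w$ is a $k$-subspace.

Let $\TT$ be the circle group. Recall that $\THH_*(k)=k[u]$ with $u$ of degree $2$. By Hesselholt and Madsen \cite{HM}, $\THH(A)_W$ is the smash product of $\THH(k)$ with one finite pointed $\TT$-complex for each coordinate $W_i>0$. If $q_i\nmid W_i$, this complex is $(\TT/C_{W_i})_+\wedge S^\nu$, for a complex representation $\nu$ of dimension $\lfloor W_i/q_i\rfloor$. If $q_i\mid W_i$, it has the homology of a mod $q_i$ Moore space with bottom cell in dimension $2W_i/q_i-1$. So for $W\in\NN^r$ with $\rho$ non-zero coordinates, the Poincar\'e series of $\THH_*(A)_W$ is
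\begin{equation}\label{eq:poincare}
P_W(s)=\frac{s^{a(W)}(1+s)^{\rho}}{1-s^2},\qquad
a(W)=\sum_{W_i>0}\Bigl(\Bigl\lfloor\frac{W_i}{q_i}\Bigr\rfloor+\Bigl\lceil\frac{W_i}{q_i}\Bigr\rceil-1\Bigr).
\end{equation}
Other weights do not occur. Note that $a(W)\ge\lambda(W)-c$.

Fix $w$ with $\delta=\delta(w)>0$. For $bw\in\Lambda$, let $X_b$ be the weight $bw$ part of the $\THH$ of $A$ with coefficients in the $b$-th tensor power of the bimodule $At$. Thus
\[
X_b=\THH(A)_{bw}\wedge(S^{-m})^{\wedge b},
\]
with $C_b$ acting through $\TT$ on the first factor and by permutation on the second. It is $(a(bw)-bm)$-connective, and
\begin{equation}\label{eq:conn}
a(bw)-bm\ge b\delta-c .
\end{equation}
The standard formula for the $\THH$ of a tensor algebra gives $\THH(A[t])_{(bw,b)}=\TT_+\wedge_{C_b}X_b$. Filter by $b$. The Frobenius is zero on each quotient, so $T(w)$ has a descending filtration with layers
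\begin{equation}\label{eq:layers}
\Sigma\bigl(\THH(A[t])_{(bw,b)}\bigr)_{h\TT}\simeq\Sigma(X_b)_{hC_b}.
\end{equation}
This is the usual filtration of $\mathrm{TR}$ with coefficients \cite{LM,KMN}. Since $\TC$ lowers connectivity by at most one, \eqref{eq:conn} shows that only finitely many layers affect a given homotopy group. For $A[t^\ell]$ the layers are the $\Sigma(X_b)_{hC_{b/\ell}}$ with $\ell\mid b$, and $V_\ell$ induces the natural projections.

\begin{lemma}\label{lem:finite}
The space $\calN^n_w$ is finite dimensional. It is zero unless $w\in\NN[1/p]^r$, and then $\sigma\in(k^\times)^r$ acts on it as the scalar $\sigma^w$.
\end{lemma}

\begin{proof}
There is a natural equivalence $\THH/u\simeq\HH(-/k)$, and the torus acts on Hochschild homology of weight $(bw,b)$ by the character $(\sigma,\xi)\mapsto\sigma^{bw}\xi^b$. This character is onto $k^\times$, so it makes $k$ a simple module over the integral group ring of the torus. By the homotopy orbit spectral sequence, each homotopy group of the layer \eqref{eq:layers} has finite length over this ring, with all composition factors isomorphic to that module. So $\calN^n_w$ has finite length, with factors of this kind for various $b$.

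These factors remain simple over $\ZZ[k^\times]$, where $k^\times$ rescales $t$ and acts on $\calN^n_w$ by scalars. So $\calN^n_w$ is finite dimensional. Moreover, a factor can occur only if $\xi\mapsto\xi^b$ is additive, that is, if $b$ is a power of $p$. Thus $w\in\NN[1/p]^r$, and $(\sigma,\sigma^{-w})$ acts unipotently. A unipotent automorphism has $p$-power order, bounded in terms of the dimension, while $(k^\times)^r$ is $p$-divisible. So $(\sigma,\sigma^{-w})$ acts trivially.
\end{proof}

By the \emph{denominator} of $w$ we mean the least $b\ge1$ with $bw\in\Lambda$.

\begin{proposition}\label{prop:dim}
Let $w\in\NN[1/p]^r$ have denominator $b$, and let $\delta(w)>0$. Suppose that
\begin{equation}\label{eq:hyp}
a(b'w)-b'm\ge-\eps\qquad\text{for every power $b'>b$ of $p$.}
\end{equation}
If $b=1$ then $\calN^n_w\cong\THH_n(A)_w$. If $b>1$ then $\dim\calN^n_w$ is the coefficient of $s^{bm-\eps-1}$ in $P_{bw}(s)/(1+s)$.
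\end{proposition}

\begin{proof}
Localize all homotopy groups at the kernel of $\ZZ[k^\times]\to k$. This is exact and does not change $\calN^n_w$. By the preceding proof, it kills every layer whose index is not a power of $p$. In particular it kills the source of $V_\ell$ for primes $\ell\ne p$.

By \eqref{eq:hyp}, the surviving layers with $b'>b$ are $(1-\eps)$-connective, both for $A[t]$ and for $A[t^p]$. On $\pi_{1-\eps}$ of such a layer, $V_p$ is a map between groups of coinvariants of $\pi_{-\eps}X_{b'}$, and is surjective. By descending induction, $V_p$ is surjective on $\pi_{1-\eps}$ of the whole part of the filtration with $b'>b$. Also $\pi_{-\eps}$ of that part is zero for both rings. So $\calN^n_w$ is the cokernel of $V_p$ on $\pi_{1-\eps}$ of the layer $b$ alone. If $b=1$ this is $\pi_{-\eps}X_1=\THH_n(A)_w$.

If $b>1$, some coordinate $W_i$ of $W=bw$ is prime to $p$. Then $X_b=(\TT/C_{W_i})_+\wedge X'$, and $C_b$ rotates the circle $\TT/C_{W_i}$ freely. Thus $(X_b)_{hC_b}$ is the mapping torus of a generator of $C_b$ acting on $X'$. This generator acts trivially on $\pi_*X'$. Indeed it acts through $\TT$ on every factor except $(S^{-m})^{\wedge b}$, where its degree is $1$ modulo $p$. We get an exact sequence
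\[
0\to\pi_jX'\to\pi_j\bigl((X_b)_{hC_b}\bigr)\to\pi_{j-1}X'\to0,
\]
and a similar one for $C_{b/p}$. The map $V_p$ comes from a $p$-fold covering of circles. It is the identity on the left term and multiplication by $p$, hence zero, on the right term. Its cokernel for $j=-\eps$ is therefore $\pi_{-\eps-1}X'$, compatibly with the rescaling of $t$. Finally, the Poincar\'e series of $X'$ is $s^{-bm}P_W(s)/(1+s)$.
\end{proof}

We can now describe the graded center. Put $h=c-1-\eps$.

\begin{theorem}\label{thm:abelian}
Let $D$ be an abelian $p$-group. There is a decomposition
\[
\calZ^n(kD)=\prod_w\calZ^n_w,\qquad w\in\NN[1/p]^r,\quad 0<\delta(w)\le h+1,
\]
in which $\calZ^n_w$ is finite dimensional and dual to $\pi_{1-\eps}T(w)/V$. It has the following properties.
\begin{enumerate}
\item If $w$ is integral and $\delta(w)>h/p$, then $\calZ^n_w$ is dual to $\THH_n(kD)_w$.
\item If $w$ has denominator $b>1$ and $\delta(w)>h/b$, then $\calZ^n_w=0$.
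\item We have $\calZ^n_w\cdot\calZ^{n'}_{w'}\subseteq\calZ^{n+n'}_{w+w'-\theta}$, where a space with weight outside the stated range is zero.
\item The factors with $\delta(w)\le h/p$ make up an ideal of square zero. It contains all the fractional weights and has finite codimension in each degree.
\end{enumerate}
\end{theorem}

\begin{proof}
The decomposition is dual to \eqref{eq:sum}, by Theorem~\ref{thm:nil} and Lemma~\ref{lem:finite}. If $\delta(w)>h+1$, then every $X_b$ is $(1-\eps)$-connective by \eqref{eq:conn}, and $\calN^n_w=0$. If $b'\delta(w)>h$, then the integer $a(b'w)-b'm$ exceeds $-\eps-1$. So (1) and (2) follow from Proposition~\ref{prop:dim}.

Take the symmetrizing form to be the coefficient of $x^\theta$. Then $\tau^S$ is homogeneous for $(k^\times)^r$ and is supported in weight $\theta$. By Lemma~\ref{lem:finite}, $\calZ^n_w$ is exactly the eigenspace of $\calZ^n$ for the character $\theta-w$. The torus acts by ring automorphisms, and this gives (3).

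For a product as in (3), the value of $\delta$ is $\delta(w)+\delta(w')-(h+1)$. This is at most $\delta(w)$. It is negative if $\delta(w)$ and $\delta(w')$ both lie in $(0,h/p]$. Multiplication by an element of the graded center is the transpose of a linear map between the spaces $\Tr^{\rm rad}$, so it commutes with infinite sums of weight components. Thus we have an ideal of square zero. The rest of (4) follows from (2), since only finitely many integral weights lie in the stated range.
\end{proof}

\begin{corollary}\label{cor:wild}
Let $\calC=\stmod kD$ and $n\ge0$. If $D$ is cyclic or a Klein four group, then all weights of $\calZ^n(kD)$ are integral. Otherwise, that is when $kD$ is wild, every power $b>1$ of $p$ is the denominator of a weight with $\calZ^n_w\ne0$.
\end{corollary}

\begin{proof}
Here $h=c-2$, and $h\le0$ exactly when $D$ is cyclic or a Klein four group. This gives the first statement. Suppose that $c>2$.

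If $bm$ is even, choose $W\in\NN^r$ with $W_i\equiv-1\pmod{q_i}$ for all $i$ and with $a(W)=bm-2$, and put $c'=c$. If $bm$ is odd, then $p$ is odd and $r\ge2$. In that case take instead $W_1$ to be a positive multiple of $q_1$, again with $a(W)=bm-2$, and put $c'=c-1+2/q_1$. In both cases $c'>2$ and $a(W)=\lambda(W)-c'$, while $a(jW)\ge j\lambda(W)-c'$ for all $j\ge1$.

The weight $w=W/b$ has denominator $b$, and $b\delta(w)=c'-2>0$. For $j>1$ we have $a(jW)-jbm\ge j(c'-2)-c'>-2$, so \eqref{eq:hyp} holds. Proposition~\ref{prop:dim} gives $\dim\calZ^n_w=1$.
\end{proof}

\begin{remark}
There is an elementary reason to expect fractional weights, although we have not used it. If $\tau$ is a trace for $F^p$, then $f\mapsto\tau(f^p)^{1/p}$ is a trace for $F$, and this operation divides weights by $p$. It is an analogue of the K\"ulshammer maps studied in \cite{Zim}.
\end{remark}

\section{Blocks with abelian defect groups}

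Linckelmann and Stancu \cite{LS} suggested that the graded center of a block should be approached through that of its defect group. Theorem~\ref{thm:nil} makes this possible, because $K$-theory is additive on exact sequences of functors.

\begin{proposition}\label{prop:brauer}
Let $B$ be any block, with defect group $D$. There are finitely many subgroups $Q_j\le D$ and exact $k$-linear functors
\[
\perf B\xrightarrow{\Phi_j}\perf kQ_j\xrightarrow{\Psi_j}\perf B
\]
such that $\Id=\sum_j\pm\Psi_j\Phi_j$ in the Grothendieck group of exact $k$-linear functors. In particular, $\calZ^n(B)$ is a direct summand of $\bigoplus_j\calZ^n(kQ_j)$.
\end{proposition}

\begin{proof}
By Brauer's induction theorem, $[k]$ is a signed sum of classes $[kG\otimes_{kH}L]$ in the Grothendieck group of $kG$-modules, with each $H$ nilpotent. Tensor with this identity and project to $B$. We find that $\Id$ is a signed sum of functors $X\mapsto B\otimes_{kH}(L\otimes_kX)$.

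Write $H=P\times H'$, with $P$ a $p$-group and $H'$ a $p'$-group. Then $kH$ is a product of matrix algebras over $kP$. So each of these functors is a direct sum of functors which factor through some $Y\otimes_{kP}-$, where $Y$ is an indecomposable summand of $B$ as a $k[G\times P]$-module.

The $k[G\times G]$-module $B$ has the diagonal copy of $D$ as a vertex. By Mackey's formula, $Y$ is projective relative to $G\times Q$, for some $Q\le P$ conjugate to a subgroup of $D$. Since $G\times Q$ is subnormal of $p$-power index in $G\times P$, Green's indecomposability theorem gives $Y\cong Y'\otimes_{kQ}kP$, with $Y'$ a summand of the restriction of $Y$. Thus $Y\otimes_{kP}-$ factors through $\perf kQ$.

All these functors extend to the polynomial rings in $t$ and commute with the $V_\ell$ and with rescaling. The last statement now follows from Theorem~\ref{thm:nil}.
\end{proof}

For any block, $\THH(B[t])$ is graded by the exponent of $t$. Let $T_N(B)$ be $\TC$ of its cyclotomic quotient consisting of the weights $1,\dots,N$. The corresponding quotients for the $B[t^\ell]$ define maps $V_\ell$, and the cyclotomic trace gives
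\[
\mathrm{trc}_N:\calN^n(B)\to\pi_{1-\eps}T_N(B)/V.
\]
We call an element of $\calZ^n(B)$ \emph{cyclotomic of level $N$} if, as a linear form on $\calN^n(B)$, it vanishes on the kernel of $\mathrm{trc}_N$. For $N=1$ the target is $\THH_n(B)$. Its dual is the topological counterpart of $\HH_n(B)^*\cong\HH^n(B)$.

\begin{theorem}\label{thm:block}
Let $B$ be a block with abelian defect groups. The maps $\mathrm{trc}_N$ are jointly injective. The cyclotomic elements of levels $N=1,2,\dots$ form an ascending chain of finite dimensional subspaces of $\calZ^n(B)$. For every $\alpha\in Z^n(\calC)$ and every finite set of indecomposable objects of $\calC$, there is $\beta\in Z^n(\calC)$, with cyclotomic class, such that $\alpha_X-\beta_X$ is zero or almost vanishing for each $X$ in the set. If $\calC=\perf B$, then $\alpha_X=\beta_X$.
\end{theorem}

\begin{proof}
First let $B=kD$ with $D$ abelian. If $\delta(w)>0$, then by \eqref{eq:conn} the weights greater than $N$ do not affect $\pi_{1-\eps}T(w)/V$ once $N$ is large. Joint injectivity therefore follows from \eqref{eq:sum}.

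In general, $T_N(B)$ is $\TC$ of the smash product of $\THH(B)$ with a fixed cyclotomic spectrum, and so is an additive invariant of $\perf B$. Hence the functors of Proposition~\ref{prop:brauer} commute with $\mathrm{trc}_N$. If $x$ lies in every kernel, then so does each $\Phi_j(x)$. The $Q_j$ are abelian, so $\Phi_j(x)=0$, and $x=\sum\pm\Psi_j\Phi_j(x)=0$.

The kernels of the $\mathrm{trc}_N$ descend, and they are subspaces because they are stable under rescaling $t$. As in Lemma~\ref{lem:finite}, $\pi_{1-\eps}T_N(B)$ has finite length over $\ZZ[k^\times]$, so they have finite codimension.

Let $\mathcal U\subseteq\calN^n(B)$ be spanned by the images of $\Rad(F^{-1}X,X)$, for $X$ in the given set. It is finite dimensional, so $\mathrm{trc}_N$ is injective on it for some $N$. There is then a cyclotomic $\beta$ with $\tau_\beta=\tau_\alpha$ on $\mathcal U$. By Serre duality, $\alpha_X-\beta_X$ kills every radical morphism to $X$. If $\calC=\perf B$, all morphisms $F^{-1}X\to X$ are radical, and $\alpha_X=\beta_X$.
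\end{proof}

\section{An example: the smallest abelian groups of wild type}

In this section $\calC=\stmod kD$, so that $\eps=1$ and $m=n+1$. The abelian $p$-groups which are minimal of wild type are $C_p\times C_p$ for $p$ odd, $C_2^3$ and $C_4\times C_2$. For these groups Proposition~\ref{prop:dim} covers every weight.

\begin{theorem}\label{thm:example}
Let $D$ be $C_p\times C_p$, $C_2^3$ or $C_4\times C_2$, and let $n\ge0$. Modulo almost vanishing elements, $Z^n(\stmod kD)$ is the product of the spaces $\calZ^n_w$ over all $w\in\NN[1/p]^r$ with $\lambda(w)>n+1$. In the notation of \eqref{eq:poincare}, $\dim\calZ^n_w$ is
\begin{enumerate}
\item the coefficient of $s^n$ in $P_w(s)$, if $w$ is integral;
\item the coefficient of $s^{b(n+1)-2}$ in $P_{bw}(s)/(1+s)$, if $w$ has denominator $b>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify \eqref{eq:hyp}. Let $b'$ be a power of $p$ greater than the denominator $b$ of $w$.

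For $C_p\times C_p$, both coordinates of $b'w$ are divisible by $p$. So $b'\delta(w)$ is a positive integer, and $a(b'w)-b'm\ge b'\delta(w)-2\ge-1$.

For $C_2^3$, the function $\lambda$ is integral on $\Lambda$, so $b'\delta(w)\ge2b\delta(w)\ge2$, and $c=3$. For $C_4\times C_2$ it has values in $\frac12\ZZ$, so $b'\delta(w)\ge1$, and $c=5/2$. In both cases \eqref{eq:conn} shows that the integer $a(b'w)-b'm$ is at least $-1$.
\end{proof}

For $C_p\times C_p$ the formula is especially simple. Let $2(w_1+w_2)>p(n+1)$. If $w$ is integral, then $\dim\calZ^n_w$ is $2$, $1$ or $0$ according as $a(w)$ is less than, equal to or greater than $n$. If $w$ has denominator $b>1$, then the dimension is $1$ when $a(bw)\le b(n+1)-2$, and $0$ otherwise.

For instance, take $p=3$ and $n=0$. Six integral weights occur, namely those with $w_1,w_2\le2\le w_1+w_2$. With denominator $3$ we find $(1,\frac23)$ and $(\frac23,1)$. There is thus a natural endomorphism of the identity functor of $\stmod k[C_3\times C_3]$ which is not almost vanishing and whose class transforms under the torus like $x_1x_2^{4/3}$.

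Theorem~\ref{thm:abelian} also agrees with the known tame and finite cases. For the Klein four group we have $h=0$. The weights which occur are the pairs of positive integers with sum $n+2$, each once, so $\dim\calZ^n=n+1=\dim H^n(D,k)$, as in \cite[Theorem 1.3]{LS}. For a cyclic group of order $q$ we get $\dim\calZ^n=\lceil q/2\rceil-1$ for even $n$ and $\calZ^n=0$ for odd $n$; compare \cite[\S6]{KY}.

\end{document}
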